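\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\def\e{\varepsilon}
\def\R{\mathbb{R}}
\def\Om{\Omega}
\def\pa{\partial}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diam}{diam}

\title[Stability and instability of boundary spike layers]{Stability and oscillatory instability of boundary spike layers of the singular Keller--Segel system in general domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Keller--Segel system with logarithmic sensitivity, nutrient consumption, zero cell flux and a prescribed boundary nutrient level has exactly one positive steady state of each mass. Carrillo, Li, Wang and Yang proved that this state is stable under radial perturbations in a ball of dimension at most three. We prove nonlinear exponential stability, without symmetry and in every dimension, in all mean-convex domains for all parameters, and in all smooth bounded domains for small nutrient diffusion, with a threshold independent of the mass. We then show that unconditional stability is false: in every dimension $n\ge3$ there are spherical shells in which the steady state has an oscillatory instability. We also expand the thickness of the boundary layer in a general domain. Its leading term is proportional to the area of the boundary and is the same at all boundary points, which disproves a conjecture of the same authors. The local mean curvature enters one order later.
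\end{abstract}

\maketitle

\section{Introduction}

Let $\Om\subset\R^n$, $n\ge1$, be a bounded connected open set with smooth boundary and outer unit normal $\nu$. We study the system
\begin{equation}\label{KS}
\begin{cases}
u_t=\Delta u-\nabla\cdot(pu\nabla\log w)&\text{in }\Om,\\
w_t=\e\Delta w-uw&\text{in }\Om,\\
(\nabla u-pu\nabla\log w)\cdot\nu=0,\quad w=b&\text{on }\pa\Om,\\
(u,w)(\cdot,0)=(u_0,w_0),
\end{cases}
\end{equation}
where $p,\e,b>0$. Here $u$ is the density of bacteria, which consume a nutrient $w$ and climb its logarithmic gradient. The equations go back to Keller and Segel \cite{KS}. The boundary conditions describe bacteria gathering at an interface through which the nutrient is supplied \cite{Tuval}.

The mass $m=\int_\Om u\,dx$ is conserved. Carrillo, Li, Wang and Yang \cite[Theorem 2.1]{CLWY} proved that for every $m>0$ there is a unique positive classical steady state $(U,W)$, and that it is given by
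\begin{equation}\label{steady}
U=\lambda W^p,\qquad \e\Delta W=\lambda W^{1+p},\qquad W|_{\pa\Om}=b,\qquad \lambda=\frac m{\int_\Om W^p\,dx}.
\end{equation}
See also \cite{AL} for planar domains and balls. By elliptic regularity $U,W\in C^\infty(\overline\Om)$. It is further shown in \cite{CLWY} that $(U,W)$ forms a boundary spike layer of thickness comparable to $\e$ as $\e\to0$. The finer results of that paper require $\Om$ to be a ball. They give the leading term of the thickness and, for $n\le3$, exponential stability under small radial perturbations. Stability on the half-line had been obtained in \cite{CLW}. Both stability proofs work with the antiderivative of $u-U$, and so need a single space variable.

Stability without symmetry is known for several related models. For the flux $\nabla u-u\nabla w$, Li and Li \cite{LL} proved it in general domains by spectral estimates, when the nutrient diffusion is large or small or the boundary value is at most one. For signal-dependent motilities, Cheng, Lai and Song \cite{CLS} treated bounded domains with large nutrient diffusion, and Chang, Xu and Xu \cite{CXX} treated the explicit planar spike in the flat half-cylinder $\R_+\times\mathbb T^2$. Curvature expansions for nonlocal boundary layers are found in \cite{LWY,LMY}. There the layer decays exponentially and the nonlocal coefficient is nondegenerate, and neither is true of \eqref{steady}. We know of no earlier stability result for \eqref{KS} in a general domain, and of no earlier instability result.

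Since the steady state is always unique, it is natural to expect that it is always stable. This turns out to be wrong. The paper has three goals.
\begin{enumerate}
\item[(G1)] Find how the profile and the thickness of the layer depend on a general boundary, and decide the conjecture in \cite[Remark 2.3]{CLWY} (Theorem \ref{th-layer}).
\item[(G2)] Prove stability without symmetry in every dimension, both in mean-convex domains for all parameters and in arbitrary domains for small $\e$ (Theorem \ref{th-stable}).
\item[(G3)] Construct unstable steady states in every dimension $n\ge3$ (Theorem \ref{th-unstable}).
\end{enumerate}

\medskip
\noindent{\bf Strategy of the proofs and structure of the paper.}
In Section \ref{sec-layer} we replace $W$ by a multiple $S$ of $W^{-p/2}$, which is close to a shifted distance function and admits polynomial barriers. This substitution, and the resulting curvature term, are familiar from the theory of boundary blow-up solutions \cite{LN,BM,dPL}.

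Section \ref{sec-spec} treats the linearized problem. An energy inequality excludes unstable eigenvalues whenever $\log W$ is subharmonic. It is a multidimensional form of the basic estimate of \cite{CLW,CLWY}; the same cancellation, obtained through a weighted Neumann potential, is used in \cite{CXX}. In mean-convex domains, subharmonicity follows from the classical $P$-function method \cite{Sperb,Modica}. In a general domain we have it only near the boundary. There we combine the slow time scale of the nutrient with a second energy estimate, whose weight is constant near the boundary and proportional to $W^2$ inside.

In Section \ref{sec-shell} we let $p\to0$ in a spherical shell. The linearized nutrient equation becomes a transport equation, and the eigenvalues of the limit problem come from the zeros of an entire function. When the inner sphere is small, we locate an unstable zero. Informally, a few cells can throttle the nutrient supplied by a small source, and the population responds only after a diffusive delay. Section \ref{sec-nonlinear} passes from the spectrum to the nonlinear problem.

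\section{Main results and open problems}

Let $d(x)=\operatorname{dist}(x,\pa\Om)$ and $\Om_\rho=\{x\in\Om:d(x)<\rho\}$. Let $H$ be the sum of the principal curvatures of $\pa\Om$, so that $H=(n-1)/R$ for a ball of radius $R$. We extend $H$ near $\pa\Om$ as a constant along normals, and write $\overline H$ for its average over $\pa\Om$. If $n=1$, then $H=0$ and $|\pa\Om|=2$. Define a length $\delta>0$ by
\begin{equation}\label{delta}
U|_{\pa\Om}=\frac{2(p+2)\e}{p^2\delta^2}.
\end{equation}

\begin{theorem}[Profile and thickness]\label{th-layer}
Fix $\Om,p,m,b$ and let $\e\to0$. Then
\begin{equation}\label{delta-exp}
\frac1\delta=\frac{p^2m}{2(p+2)|\pa\Om|}\,\frac1\e+\frac{4\overline H}{p+4}\log\frac1\e+O(1).
\end{equation}
For some $\rho>0$ independent of $\e$ we have, uniformly,
\begin{align}
W&=b\Big(1+\frac d\delta\Big)^{-2/p}\Big[1+\frac H{p+4}\,\frac{d(d+2\delta)}{d+\delta}+O\big((d+\delta)^2\big)\Big]&&\text{in }\Om_\rho,\label{profile}\\
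\pa_\nu W&=\frac{2b}{p\delta}-\frac{2bH}{p+4}+O(\e)&&\text{on }\pa\Om.\label{slope}
\end{align}
For fixed $c\in(0,b)$ and small $\e$, the layer $\{W\ge c\}$ is the set of points $y-t\nu(y)$ with $y\in\pa\Om$ and $0\le t\le t_\e(y)$, where
\begin{equation}\label{thick}
t_\e(y)=\big((b/c)^{p/2}-1\big)\delta+\frac{p\big((b/c)^p-1\big)}{2(p+4)}H(y)\,\delta^2+O(\e^3).
\end{equation}
\end{theorem}

\begin{remark}
The leading term of the thickness is
\[
\big((b/c)^{p/2}-1\big)\frac{2(p+2)|\pa\Om|}{p^2m}\,\e
\]
at every boundary point. For a ball $|\pa\Om|=n|\Om|/R$, and we recover \cite[Theorem 2.3]{CLWY}. That case led to the conjecture \cite[Remark 2.3]{CLWY} that the leading term is in general proportional to the volume times the boundary curvature. The conjecture therefore fails, for example on every noncircular ellipse. The numerical observation in \cite{CLWY} that the layer is thicker where the curvature is larger agrees with the term of order $\e^2$ in \eqref{thick}.
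\end{remark}

\begin{definition}\label{def-stable}
The steady state is \emph{exponentially stable} if for every $q\in(\max\{n,2\},\infty)$ there are $\eta,\mu,C>0$ with the following property. Whenever
\[
\int_\Om u_0\,dx=m,\qquad w_0|_{\pa\Om}=b,\qquad \|(u_0-U,w_0-W)\|_{W^{1,q}}\le\eta,
\]
problem \eqref{KS} has a unique positive solution in $C([0,\infty);W^{1,q}(\Om)^2)$ that is classical for $t>0$, and
\[
\|(u-U,w-W)(\cdot,t)\|_{W^{1,q}}\le Ce^{-\mu t}\|(u_0-U,w_0-W)\|_{W^{1,q}}\qquad(t\ge0).
\]
\end{definition}

The next two theorems are our main results.

\begin{theorem}[Nonlinear stability]\label{th-stable}
Let $n\ge1$ and $p,\e,m,b>0$. The steady state is exponentially stable in each of the following cases:
\begin{enumerate}
\item[(i)] $H\ge0$ on $\pa\Om$, in particular if $\Om$ is convex;
\item[(ii)] $\e\le\e_0$;
\item[(iii)] $m\le m_0\e$;
\item[(iv)] $n=2$ and $4\e|\Om|\kappa^2\le p^2m$, where $\kappa=\max_{\pa\Om}\max\{-H,0\}$.
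\end{enumerate}
Here $\e_0$ and $m_0$ are positive constants depending only on $\Om$ and $p$.
\end{theorem}

Since $H^2\subset W^{1,6}$ for $n\le3$, case (i) covers all the initial data of \cite[Theorem 2.4]{CLWY}. Case (ii) says that the boundary spike layers constructed there are stable in every domain.

\begin{theorem}[Oscillatory instability]\label{th-unstable}
Let $n\ge3$, let $a>0$ be sufficiently small, depending only on $n$, and put
\[
\Om=\{x\in\R^n:a<|x|<2-a\},\qquad M=4\int_\Om(a+d)^{-2}dx .
\]
There is $\theta>0$ such that the following holds whenever $b>0$ and
\begin{equation}\label{range}
0<p<\theta\min\{1,\e\},\qquad |p^2m/\e-M|<\theta .
\end{equation}
The linearization at $(U,W)$ has a pair of nonreal eigenvalues with positive real part. Moreover, there is $\eta_0>0$ such that, for every $q<\infty$, every $W^{1,q}$-neighbourhood of $(U,W)$ contains smooth radial data of mass $m$, satisfying the boundary conditions, whose solution has $\|(u-U,w-W)(\cdot,t)\|_{L^1}\ge\eta_0$ at some time $t>0$.
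\end{theorem}

\begin{remark}
The scaling $(u,w)\mapsto(R^{-2}u,w)(x/R,t/R^2)$ preserves $p,\e,b$ and multiplies $m$ by $R^{n-2}$. Hence for $n\ge3$, for \emph{any} $\e,m,b>0$ and all sufficiently small $p$, the steady state is unstable in some spherical shell. In particular, the curvature hypothesis in (i) cannot be dropped, and $\e_0$ in (ii) cannot be taken independent of $p$.
\end{remark}

\begin{remark}
Unconditional stability thus holds for $n=1$ and fails for every $n\ge3$. For $n=2$ we do not know whether a nonconvex domain can carry an unstable steady state outside the ranges (ii)--(iv). The behaviour of solutions with large initial data is not addressed here.
\end{remark}

\section{Boundary-layer profile and thickness}\label{sec-layer}

Set
\[
\alpha=\frac2p,\qquad\beta=\frac1{\alpha+1}=\frac p{p+2},\qquad S=\Big(\frac{\alpha(\alpha+1)\e}U\Big)^{1/2},
\]
so that $W=b(\delta/S)^\alpha$. For a positive function $\phi$ put $N[\phi]=|\nabla\phi|^2-\beta\phi\Delta\phi$. Then $\Delta\phi^{-\alpha}=\alpha(\alpha+1)\phi^{-\alpha-2}N[\phi]$, and \eqref{steady} becomes
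\begin{gather}
N[S]=1\ \text{ in }\Om,\qquad S=\delta\ \text{ on }\pa\Om,\label{S}\\
\frac m\e=\alpha(\alpha+1)\int_\Om S^{-2}dx.\label{mass}
\end{gather}
The function $z=S^{-\alpha}$ solves
\begin{equation}\label{z}
\Delta z=\alpha(\alpha+1)z^{1+p},
\end{equation}
whose right side is increasing. So \eqref{S} obeys a comparison principle, in which $N[\phi]\ge1$ gives upper barriers and $N[\phi]\le1$ gives lower barriers. For every $\delta>0$, problem \eqref{S} has a unique positive solution, obtained by sub- and supersolutions for \eqref{z}. It depends only on $\Om,p,\delta$ and is nondecreasing in $\delta$.

\begin{lemma}\label{rough}
In $\Om$ we have $\max\{\delta,(2n+4)^{-1/2}d\}\le S\le\delta+\diam\Om$.
\end{lemma}

\begin{proof}
The constant $\delta$ is a lower barrier, and $\delta+x_1-\min_{\overline\Om}x_1$ is an upper barrier. For $x_0\in\Om$ and $R=d(x_0)$, the function $\phi=(2n+4)^{-1/2}(R^2-|x-x_0|^2)/R$ satisfies $N[\phi]\le1$ in $B_R(x_0)$ and vanishes on its boundary. Hence $S(x_0)\ge\phi(x_0)$.
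\end{proof}

By \eqref{mass} it follows that
\begin{equation}\label{mass-bound}
\frac{\alpha(\alpha+1)|\Om|}{(\delta+\diam\Om)^2}\le\frac m\e\le\frac{\alpha(\alpha+1)|\Om|}{\delta^2}.
\end{equation}

\begin{lemma}\label{fine}
Put $s=\delta+d$, $\gamma=\frac p{2(p+4)}$ and $S_0=s-\gamma H(s^2-\delta^2)$. There are $\rho,C>0$, depending only on $\Om$ and $p$, such that for $\delta\le\rho$
\[
|S-S_0|\le Cs^3,\qquad|\nabla S-\nabla S_0|\le Cs^2\qquad\text{in }\Om_\rho.
\]
\end{lemma}

\begin{proof}
Near $\pa\Om$ we have $|\nabla d|=1$, $\nabla d\cdot\nabla H=0$ and $\Delta d=-H+O(d)$. Thus
\[
|\nabla S_0|^2=1-4\gamma Hs+O(s^2),\qquad\Delta S_0=-(1+2\gamma)H+O(s).
\]
Since $\beta(1+2\gamma)=4\gamma$, we get $N[S_0]=1+O(s^2)$. For $A>0$,
\[
N[S_0+As^3]=1+O(s^2)+A\big(6(1-\beta)+O(s)\big)s^2+A^2\big(9-6\beta+O(s)\big)s^4.
\]
Next let $\bar z=S_0^{-\alpha}+As^{2-\alpha}$. By convexity, $\bar z^{1+p}\ge S_0^{-\alpha-2}+(1+p)AS_0^{-2}s^{2-\alpha}$. Since $(\alpha-1)(\alpha-2)-(1+p)\alpha(\alpha+1)=-6\alpha$,
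\[
\Delta\bar z-\alpha(\alpha+1)\bar z^{1+p}\le\big[O(1)-A(6\alpha+O(s))\big]s^{-\alpha}.
\]
All the $O$-terms are independent of $A$ and $\delta$. Fix first $\rho$ small and then $A$ large. For $\delta\le\rho$, the function $S_0+As^3$ is then an upper barrier for \eqref{S} in $\Om_\rho$, and $\bar z$ is a supersolution of \eqref{z} there. The inequalities $S\le S_0+As^3$ and $S^{-\alpha}\le\bar z$ hold on $\pa\Om$, and by Lemma \ref{rough} they hold on $\{d=\rho\}$ for large $A$. So they hold in $\Om_\rho$, which gives $|S-S_0|\le Cs^3$.

The function $e=S^{-\alpha}-S_0^{-\alpha}$ vanishes on $\pa\Om$ and satisfies $|e|\le Cs^{2-\alpha}$ and $|\Delta e|\le Cs^{-\alpha}$ in $\Om_\rho$. For $x\in\Om_{\rho/4}$, the set $\Om\cap B_{s(x)/2}(x)$ lies in $\Om_\rho$, and $s$ is comparable to $s(x)$ on it. The rescaled interior and boundary gradient estimates for Poisson's equation give $|\nabla e(x)|\le Cs(x)^{1-\alpha}$. Hence $\nabla S=(S/S_0)^{\alpha+1}\nabla S_0+O(s^2)=\nabla S_0+O(s^2)$. Finally replace $\rho$ by $\rho/4$.
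\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th-layer}]
By \eqref{mass-bound}, $\delta\to0$ as $\e\to0$. In normal coordinates the Jacobian is $J=1-Hd+O(d^2)$, so Lemma \ref{fine} gives
\[
S^{-2}J=s^{-2}-(1-2\gamma)Hs^{-1}+O(1+\delta s^{-2})\quad\text{in }\Om_\rho.
\]
Outside $\Om_\rho$, $S^{-2}$ is bounded by Lemma \ref{rough}. As $1-2\gamma=4/(p+4)$,
\[
\int_\Om S^{-2}dx=|\pa\Om|\Big(\frac1\delta-\frac{4\overline H}{p+4}\log\frac1\delta\Big)+O(1).
\]
With \eqref{mass}, this shows first that $\delta$ is comparable to $\e$ and then that \eqref{delta-exp} holds. Formulas \eqref{profile} and \eqref{slope} follow from $W=b(\delta/S)^\alpha$ and Lemma \ref{fine}.

Finally, $\{W\ge c\}=\{S\le(b/c)^{p/2}\delta\}$ lies in a collar $\{d\le C\delta\}$, in which the derivative of $S$ along inner normals is $1+O(\delta)$. Solving $s-\gamma H(s^2-\delta^2)+O(\delta^3)=(b/c)^{p/2}\delta$ for $s-\delta$ gives \eqref{thick}.
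\end{proof}

\section{Spectral stability}\label{sec-spec}

\subsection{The linearized problem}
Put
\[
V=\log W,\qquad Q=\frac{pU}\e=\frac2{\beta S^2},\qquad Lh=-\Delta h-2\nabla V\cdot\nabla h=-\frac{\nabla\cdot(W^2\nabla h)}{W^2}.
\]
We write $u=Ue^{g-h}$ and $w=We^{-h/p}$, and always set $f=g-h$. The flux $\nabla u-pu\nabla\log w$ equals $u\nabla g$, so \eqref{KS} becomes a semilinear system with linear boundary conditions:
\begin{equation}\label{gh}
\begin{cases}
g_t-h_t=Q^{-1}\nabla\cdot(Q\nabla g)+\nabla f\cdot\nabla g,\\
h_t=\e(Qf-Lh)-\frac\e p|\nabla h|^2+pU(e^f-1-f),\\
\pa_\nu g=h=0\quad\text{on }\pa\Om.
\end{cases}
\end{equation}
The mass condition is $\int_\Om Q(e^f-1)=0$. We call $\sigma\in\mathbb C$ an \emph{eigenvalue} if there is a nonzero smooth complex pair $(g,h)$ with
\begin{equation}\label{E}
\begin{cases}
\sigma Qf=\nabla\cdot(Q\nabla g),\qquad(\sigma/\e)h+Lh=Qf&\text{in }\Om,\\
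\pa_\nu g=h=0&\text{on }\pa\Om,\\
\int_\Om Qf=0.
\end{cases}
\end{equation}
The last condition is automatic if $\sigma\ne0$. Note that $h\not\equiv0$, since otherwise $f=g=0$.

For $\re\zeta\ge0$ let $h=T_\zeta g$ be the solution of
\[
(\zeta+L+Q)h=Qg,\qquad h|_{\pa\Om}=0.
\]
It exists and is unique by the Lax--Milgram theorem with weight $W^2$. The second equation of \eqref{E} reads $h=T_{\sigma/\e}g$.

\begin{lemma}\label{T}
Let $\re\zeta\ge0$ and $0\not\equiv g\in C^1(\overline\Om)$. Then
\[
\int_\Om W^2Q|T_\zeta g|^2\le\int_\Om W^2Q|g|^2,\qquad\|T_\zeta g\|_\infty<\|g\|_\infty.
\]
There is no eigenvalue in $[0,\infty)$.
\end{lemma}

\begin{proof}
Let $h=T_\zeta g$. Testing with $W^2\bar h$ gives the first inequality. Moreover
\[
L|h|^2\le2\re(\bar hLh)\le2Q(|g||h|-|h|^2)\le Q(\|g\|_\infty^2-|h|^2).
\]
The strong maximum principle for $L+Q$, applied to $|h|^2-\|g\|_\infty^2$, gives the second.

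If $\sigma>0$ is an eigenvalue, the maximum principle for the Neumann problem in \eqref{E} gives $\|g\|_\infty\le\|h\|_\infty$. If $\sigma=0$, then $g$ is constant and equals the $Q$-weighted mean of $h$, so the same bound holds. In both cases $g=h=0$, a contradiction.
\end{proof}

\begin{lemma}\label{energy}
If \eqref{E} holds with $\re\sigma\ge0$, then
\begin{gather}
\sigma\int_\Om Qf\bar g=-\int_\Om Q|\nabla g|^2,\qquad\re\int_\Om Qf\bar g\le0,\label{en1}\\
\int_\Om\big(|\nabla h|^2+\Delta V|h|^2+Q|f|^2\big)\le0.\label{en2}
\end{gather}
In particular, all eigenvalues have negative real part if $\Delta V\ge0$.
\end{lemma}

\begin{proof}
Testing the first equation with $\bar g$ gives the identity in \eqref{en1}. For $\sigma\ne0$ the inequality follows from $\re\sigma^{-1}\ge0$. For $\sigma=0$, $g$ is constant and $\int Qf\bar g=0$. Testing the second equation with $\bar h=\bar g-\bar f$ gives
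\[
\frac{\re\sigma}\e\int_\Om|h|^2+\int_\Om\big(|\nabla h|^2+\Delta V|h|^2\big)=\re\int_\Om Qf\bar g-\int_\Om Q|f|^2,
\]
and \eqref{en2} follows.
\end{proof}

\subsection{Subharmonicity of $\log W$}
By \eqref{steady},
\begin{equation}\label{DV}
\Delta V=\frac U\e-|\nabla V|^2=\frac{\alpha^2}{S^2}\Big(1+\frac p2-|\nabla S|^2\Big).
\end{equation}
The next lemma extends the radial result \cite[Lemma 6.1]{CLWY}.

\begin{lemma}\label{sub}
We have $\Delta V\ge0$ in cases {\rm(i)} and {\rm(iv)} of Theorem \ref{th-stable}. The same holds if $\delta\ge\delta_1$, for some $\delta_1=\delta_1(\Om,p)$, and hence in case {\rm(iii)} for a suitable $m_0$.
\end{lemma}

\begin{proof}
\emph{Case} (i). Let $F(t)=\lambda t^{p+2}/(\e(p+2))$, so that $\Delta W=F'(W)$, and let $P=|\nabla W|^2-2F(W)$. Then
\[
\Delta P=2|D^2W|^2-2F'(W)^2,\qquad D^2W\,\nabla W=\tfrac12\nabla P+F'(W)\nabla W.
\]
Since $|D^2W|^2|\nabla W|^2\ge|D^2W\,\nabla W|^2$, it follows that
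\[
|\nabla W|^2\Delta P\ge2F'(W)\nabla W\cdot\nabla P.
\]
Suppose $\max P\ge0$. Then $\nabla W\ne0$ at every maximum point of $P$. An interior maximum would make $P$ constant, by the strong maximum principle and connectedness. This is impossible, because $P<0$ at the interior minimum of $W$. So the maximum is attained only on $\pa\Om$, and Hopf's lemma gives $\pa_\nu P>0$ at such a point. But $\Delta W=W_{\nu\nu}+HW_\nu$ on $\pa\Om$, so $\pa_\nu P=-2HW_\nu^2\le0$. Hence $P<0$, that is, $|\nabla V|^2<\frac2{p+2}U/\e$. Now use \eqref{DV}.

\emph{Case} (iv). Let now $P=|\nabla S|^2$, so that $\Delta S=(P-1)/(\beta S)$. Suppose $\max P>1+p/2=(1-\beta)^{-1}$. At an interior maximum $D^2S\,\nabla S=0$, so $|D^2S|^2=(\Delta S)^2$ because $n=2$. At that point
\[
\tfrac12\Delta P=|D^2S|^2+\nabla S\cdot\nabla\Delta S=\frac{(P-1)\big((1-\beta)P-1\big)}{\beta^2S^2}>0,
\]
which is impossible. At a boundary maximum $S_\nu=-\sqrt P$, and
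\[
0\le\pa_\nu P=-2\sqrt P\Big(\frac{P-1}{\beta\delta}+H\sqrt P\Big).
\]
As $P-1>\beta P$, this gives $\delta^2\kappa^2>P>1+p/2$. On the other hand, \eqref{mass-bound} and (iv) give $\delta^2\kappa^2\le\alpha(\alpha+1)p^2/4=1+p/2$. So $P\le1+p/2$, and \eqref{DV} applies.

\emph{Large $\delta$.} We have $0\le\Delta(W/b)\le\alpha(\alpha+1)\delta^{-2}$ and $W/b=1$ on $\pa\Om$, so $|\nabla W|\le Cb\delta^{-2}$. For $\delta\ge1$, Lemma \ref{rough} gives $W\ge b/C$ and $U/\e\ge\delta^{-2}/C$. Thus $\Delta V\ge C^{-1}\delta^{-2}-C\delta^{-4}\ge0$ for $\delta\ge\delta_1$. By \eqref{mass-bound}, $\delta\ge\delta_1$ when $m/\e$ is small.
\end{proof}

\subsection{Small diffusion in an arbitrary domain}

\begin{proposition}\label{small}
There is $\e_0=\e_0(\Om,p)>0$ such that, for $\e\le\e_0$ and all $m,b>0$, every eigenvalue has negative real part.
\end{proposition}

\begin{proof}
Otherwise there is a sequence of steady states with $\e\to0$, each having an eigenvalue with $\re\sigma\ge0$. We omit the index, pass to subsequences freely and normalize $\|h\|_{L^2}=1$. By Lemmas \ref{energy} and \ref{sub}, we may assume $\delta\to\delta_\infty\in[0,\delta_1]$.

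\emph{Step 1: uniform bounds.} There are $C,\eta>0$ such that, for all $\delta\le\delta_1$,
\begin{equation}\label{unif}
\begin{gathered}
C^{-1}(\delta+d)\le S\le C(\delta+d),\quad|\nabla S|\le C\quad\text{in }\Om,\\
\tfrac12\le|\nabla S|^2\le1+\tfrac p4\quad\text{on }\{S\le\eta\}.
\end{gathered}
\end{equation}
For $\delta\le\rho$ this follows from Lemmas \ref{rough} and \ref{fine} and interior estimates for \eqref{z}. For $\rho\le\delta\le\delta_1$ it follows from Lemma \ref{rough} and global estimates, the set $\{S\le\eta\}$ being empty if $\eta<\rho$. By \eqref{DV},
\[
Q\ge C^{-1},\qquad|\nabla V|^2\le CQ,\qquad\Delta V\ge C^{-1}Q-C\quad\text{in }\Om,
\]
and $\Delta V\ge0$ on $\{S\le\eta\}$. Hence \eqref{en2} yields
\begin{equation}\label{bounds}
\int_\Om\big(|\nabla h|^2+Q|h|^2+Q|f|^2+Q|g|^2\big)\le C.
\end{equation}
Testing the second equation of \eqref{E} with $\bar h$ now gives
\[
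\frac{|\sigma|}\e\le\int_\Om\big(|\nabla h|^2+2|\nabla V||h||\nabla h|+Q|f||h|\big)\le C.
\]
By \eqref{en1}, $\int Q|\nabla g|^2\le C\e$. So $g$ converges in $H^1$ and almost everywhere to a constant $g_\infty$. Also $h\to h_\infty$ in $L^2$, with $h_\infty\in H^1_0(\Om)$ and $\|h_\infty\|_{L^2}=1$.

\emph{Step 2: the case $\delta_\infty>0$.} By \eqref{unif}, $Q$ and $W/b$ converge uniformly to positive functions. Write $h=T_{\sigma/\e}g_\infty+T_{\sigma/\e}(g-g_\infty)$. Lemma \ref{T} shows that $|h_\infty|\le|g_\infty|$ almost everywhere. By the last line of \eqref{E}, $g_\infty$ is a mean of $h_\infty$ with a positive weight. Hence $h_\infty$ is constant, which contradicts $0\ne h_\infty\in H^1_0(\Om)$.

\emph{Step 3: the case $\delta_\infty=0$.} Fatou's lemma and \eqref{bounds} show that $|g_\infty|^2d^{-2}$ is integrable, so $g_\infty=0$. Let $\omega=\min\{1,(\eta/S)^{2\alpha}\}$. Then $\omega\ge C^{-1}$, and $\nabla\omega=2\omega\nabla V$ on $\{S>\eta\}$. Therefore
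\begin{align*}
\re\int_\Om\omega\bar hLh-\int_\Om\omega|\nabla h|^2
&=\frac12\int_\Om(\nabla\omega-2\omega\nabla V)\cdot\nabla|h|^2
=-\int_{\{S<\eta\}}\nabla V\cdot\nabla|h|^2\\
&=\int_{\{S<\eta\}}\Delta V|h|^2+\int_{\{S=\eta\}}|\nabla V||h|^2\ge0.
\end{align*}
Here we used $h|_{\pa\Om}=0$ and $\nabla V=-\alpha\nabla S/S$. Test the second equation of \eqref{E} with $\omega\bar h$, and use $h=g-f$ and \eqref{en1}:
\[
\int_\Om\omega|\nabla h|^2\le\re\int_\Om\omega Qf\bar h\le\re\int_\Om\omega Qf\bar g\le\re\int_\Om(\omega-1)Qf\bar g.
\]
The last integrand vanishes outside $\{S>\eta\}$, and $Q$ is uniformly bounded on this set. By \eqref{bounds} the integral is at most $C\|g\|_{L^2}$, which tends to $0$. So $h\to0$ in $H^1_0$, a contradiction.
\end{proof}

\section{Unstable eigenvalues in a spherical shell}\label{sec-shell}

In this section $n\ge3$, $\Om=\{a<|x|<2-a\}$ with $a\le1/4$, and all functions are radial. Put $I=[a,2-a]$ and $s=s(r)=\min\{r,2-r\}$.

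\subsection{The limit problem}
Define
\[
\mathcal Tg(r)=\frac1r\int_a^rg\quad(r<1),\qquad\mathcal Tg(r)=\frac1{2-r}\int_r^{2-a}g\quad(r>1).
\]
We shall see that, as $p\to0$, problem \eqref{E} tends to
\begin{equation}\label{limit}
(r^{n-1}s^{-2}g')'=\sigma r^{n-1}s^{-2}(g-\mathcal Tg),\qquad g\in C^1(I),\qquad g'|_{\pa I}=0.
\end{equation}

\begin{proposition}\label{limit-unstable}
For all sufficiently small $a$, problem \eqref{limit} has a nonzero solution for some $\sigma_*$ with $\re\sigma_*>0$.
\end{proposition}

\begin{proof}
It suffices to prove the assertion along a subsequence of any given sequence $a\to0$. Write $\sigma=k^2$ and $\Lambda=\log(1/a)$. Constants denoted by $C$ depend only on $n$.

\emph{Step 1: a characteristic function.} Use $s\in[a,1]$ as the variable on both halves of $I$. Let $\omega_1=s^{n-4}$ and $\omega_2=(2-s)^{n-1}s^{-3}$. For $i=1,2$ define $y_i$ and $g_i$ by
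\[
(\omega_iy_i')'=k^2\omega_iy_i,\quad y_i(a)=1,\quad y_i'(a)=0,\qquad g_i(s)=\frac1a+\int_a^s\frac{y_i'(t)}t\,dt.
\]
Then $sg_i-\int_a^sg_i=y_i$, so $g_1(r)$ and $g_2(2-r)$ solve the equation and the boundary condition in \eqref{limit} on their respective halves. By self-adjointness, $y_i(1)$ and $y_i'(1)$ can vanish only if $k^2\le0$. The function equal to $y_2'(1)g_1(r)$ for $r<1$ and to $-y_1'(1)g_2(2-r)$ for $r>1$ has matching one-sided derivatives at $r=1$. It is a nonzero solution of \eqref{limit} if $\re k>0$ and
\[
D(k):=g_1(1)y_2'(1)+g_2(1)y_1'(1)=0.
\]
Put $Y_i(k)=y_i(1)$. Picard iteration in
\begin{equation}\label{volterra}
y_i'(s)=\frac{k^2}{\omega_i(s)}\int_a^s\omega_iy_i
\end{equation}
shows that $Y_i$ and $D$ are entire functions of $k$ with nonnegative Taylor coefficients. This will allow us to work with real $k$.

\emph{Step 2: estimates for $k>0$.} The function $\varrho=y_i'/y_i\ge0$ satisfies
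\begin{equation}\label{riccati}
\varrho'=k^2-\varrho^2-B\varrho,\qquad\varrho(a)=0,\qquad B=\omega_i'/\omega_i,\quad|B|\le(n+2)/s.
\end{equation}
Direct substitution shows that $k+(n+3)/s$ is a supersolution, and that $k-(n+3)/(s-a)$ is a subsolution where it is nonnegative. Thus
\begin{equation}\label{rho}
k-\frac{n+3}{s-a}\le\varrho\le k+\frac{n+3}s,\qquad\log Y_i(k)\le k+(n+3)\Lambda.
\end{equation}
On $[\frac12,1]$ this gives $\varrho=k+O(1)$ and $y_i(s)\le CY_ie^{-k(1-s)}$. Hence, for large $k$, after an integration by parts,
\begin{equation}\label{outer}
y_i'(1)=kY_i\big(1+O(k^{-1})\big),\qquad\int_{1/2}^1\frac{y_i'}s\,ds=Y_i\big(1+O(k^{-1})\big).
\end{equation}
Because $n\ge3$, we have $\omega_1(t)/\omega_1(s)\le s/t$ for $t\le s$. So \eqref{volterra} gives
\begin{equation}\label{inner}
y_1'(s)\le k^2\Lambda s\,y_1(s),\qquad\int_a^{1/2}\frac{y_1'}s\,ds\le Ck^2\Lambda e^{-k/2}Y_1.
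\end{equation}
The function $y_2'/s=s^2(2-s)^{1-n}\omega_2y_2'$ is increasing, so
\[
\int_a^{1/2}\frac{y_2'}s\,ds\le y_2'(\tfrac12)\le Cke^{-k/2}Y_2.
\]
Also $y_2'(1)\ge k^2\int_a^1s^{-3}ds\ge k^2/(4a^2)$, so $1/a\le CaY_2$ for large $k$. Consequently, as $a\to0$ and uniformly for $k\ge\Lambda/4$, we have $g_1(1)=1/a+Y_1(1+o(1))$ and $g_2(1)=Y_2(1+o(1))$. With \eqref{outer},
\begin{equation}\label{D}
D(k)=kY_2(k)\Big(\frac1a+2Y_1(k)\Big)(1+o(1)).
\end{equation}

\emph{Step 3: balancing the two terms.} On $[0,\infty)$ the function $Y_1$ increases from $1$ to $\infty$. Define $k_a>0$ by $2aY_1(k_a)=1$. For $k\ge1$, using \eqref{inner} where $s\le1/k$ and \eqref{rho} where $s\ge1/k$, we find
\[
\log Y_1(k)\le\Lambda/2+k+(n+3)\log k.
\]
Since $\log Y_1(k_a)=\Lambda-\log2$, it follows that $k_a\ge\Lambda/3$ for small $a$.

For $\tau\ge1$, the function $\tau^2\varrho$ is a supersolution of \eqref{riccati} with $k$ replaced by $\tau k$. Thus $\log Y_i(\tau k)\le\tau^2\log Y_i(k)$. By \eqref{rho}, $\log Y_i(k_a)\le Ck_a$. Therefore, for complex $z$ with $|z|\le k_a$,
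\[
\Big|\frac{Y_i(k_a+z)}{Y_i(k_a)}\Big|\le\frac{Y_i(k_a+|z|)}{Y_i(k_a)}\le e^{C|z|}.
\]
Along a subsequence, $Y_i(k_a+z)/Y_i(k_a)$ converges locally uniformly to an entire function of exponential type with value $1$ at $0$. The limit has no zeros, by Hurwitz's theorem. So it equals $e^{c_iz}$, where $c_i=\lim Y_i'(k_a)/Y_i(k_a)$ is real.

We claim that $c_1>0$. The function $\dot\varrho=\pa_k\varrho$ satisfies $\dot\varrho'=2k-(2\varrho+B)\dot\varrho$ and $\dot\varrho(a)=0$, so $\dot\varrho\ge0$. For large $k$ we have $2\varrho+B\le3k$ on $[\frac12,1]$, hence $\dot\varrho\ge\frac12$ on $[\frac34,1]$. Thus $Y_1'/Y_1=\int_a^1\dot\varrho\ge\frac18$, and $c_1\ge\frac18$.

\emph{Step 4: a complex zero.} Let $G_a(z)=aD(k_a+z)/(k_aY_2(k_a))$. By \eqref{D} and Step 3,
\[
G_a(z)\to e^{c_2z}(1+e^{c_1z})\qquad\text{for every real }z.
\]
Since $|G_a(z)|\le G_a(R)$ for $|z|\le R$, Vitali's theorem shows that the convergence is locally uniform in $\mathbb C$. By Hurwitz's theorem, $G_a$ has a zero $z_a\to\pi\mathrm i/c_1$. As $k_a\to\infty$, both $k_a+z_a$ and $\sigma_*=(k_a+z_a)^2$ have positive real part for small $a$.
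\end{proof}

\subsection{Passage to the limit}
Fix $a$ and $\sigma_*$ as in Proposition \ref{limit-unstable}. Consider a sequence of parameters with
\begin{equation}\label{seq}
p\to0,\qquad p/\e\to0,\qquad p^2m/\e\to M.
\end{equation}
Again we omit the index. The steady states are radial, by uniqueness.

\begin{lemma}\label{S-limit}
Under \eqref{seq}, $S\to s$ uniformly on $I$, and $S'\to s'$ locally uniformly on $I\setminus\{1\}$.
\end{lemma}

\begin{proof}
First consider \eqref{S} with a fixed $\delta>0$, and let $p\to0$, so that $\beta\to0$. For each $\eta>0$, the functions $\delta+(1+\eta)(r-a)$ and $\delta+2-a-r$ are upper barriers for small $p$. If $\phi\ge0$ is smooth, vanishes on $\pa\Om$ and has $\max|\nabla\phi|<1$, then $\delta+\phi$ is a lower barrier for small $p$. Such functions $\phi$ approximate $d$ uniformly. So the solution tends uniformly to $\delta+d$.

By \eqref{mass}, $p^2m/\e=2(p+2)\int_\Om S^{-2}$. The solution of \eqref{S} is monotone in $\delta$, and $\int_\Om(\delta+d)^{-2}$ is strictly decreasing in $\delta$. Hence \eqref{seq} forces $\delta\to a$ and $S\to a+d=s$ uniformly.

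The derivative $v=S'$ satisfies
\[
v'=\frac{v^2-1}{\beta S}-\frac{n-1}rv,\qquad v(a)\ge0\ge v(2-a).
\]
Fix a small $\eta>0$. For small $p$ we have $v'>0$ where $|v|=1+\eta$, and $v'<0$ where $|v|=1-\eta$. The first fact and the boundary signs give $|v|<1+\eta$. If $v(r_0)\le1-\eta$ for some $r_0\le1-\eta$, the second fact gives $v\le1-\eta$ on $[1-\eta,1]$. For small $p$ this contradicts $S\to s$. Thus $|v-1|<\eta$ on $[a,1-\eta]$. In the same way $|v+1|<\eta$ on $[1+\eta,2-a]$.
\end{proof}

\begin{lemma}\label{T-limit}
Under \eqref{seq}, $T_{\sigma/\e}\to\mathcal T$ in the operator norm from $C^1(I)$ to $L^1(I)$, uniformly for $\sigma$ in bounded subsets of $\{\re\sigma\ge0\}$.
\end{lemma}

\begin{proof}
Take a bounded sequence $\sigma$ and a bounded sequence $g$ in $C^1(I)$. We may assume that $g\to g_\infty$ uniformly. It suffices to show that $h=T_{\sigma/\e}g$ tends to $\mathcal Tg_\infty$ in $L^1$ along a subsequence. By Lemma \ref{T}, $|h|\le C$. Dividing the equation for $h$ by $Q$ gives
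\begin{equation}\label{h}
\frac{\beta S^2}2\Big(\frac\sigma\e h-h''-\frac{n-1}rh'\Big)+(1-\beta)SS'h'+h=g.
\end{equation}
Since $\beta\sigma/\e\to0$, this has the form $\beta h''=Ah'+O(1)$, with the real coefficient $A=2(1-\beta)S'/S-\beta(n-1)/r$.

Fix a small $\eta>0$. By Lemma \ref{S-limit}, eventually $A\ge1$ on $[a,1-\eta]$. By the mean value theorem, $|\re h'|\le C/\eta$ at some point of $[1-2\eta,1-\eta]$. Integrating the first-order equation for $\re h'$ from that point to the left, we get
\[
|\re h'|\le\frac C\eta+\frac C\beta\int_0^\infty e^{-t/\beta}dt=\frac C\eta+C\qquad\text{on }[a,1-2\eta].
\]
The same holds for $\im h'$. On $[1+\eta,2-a]$ we have $A\le-1$, and we integrate to the right.

So a subsequence of $h$ converges locally uniformly on $I\setminus\{1\}$, with derivatives converging weakly-$*$. By \eqref{h}, the limit solves $ss'h_\infty'+h_\infty=g_\infty$ on each half, and it vanishes on $\pa I$. Thus $h_\infty=\mathcal Tg_\infty$, and bounded convergence finishes the proof.
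\end{proof}

\begin{proposition}\label{spec-unstable}
There is $\theta>0$ such that, under \eqref{range}, problem \eqref{E} has an eigenvalue with positive real part and a radial eigenfunction.
\end{proposition}

\begin{proof}
Otherwise there is a sequence satisfying \eqref{seq} with no such eigenvalue. For $\re\sigma>0$ let $g=R_S(\sigma)h$ solve
\[
(r^{n-1}S^{-2}g')'=\sigma r^{n-1}S^{-2}(g-h),\qquad g'|_{\pa I}=0,
\]
and define $R_s(\sigma)$ with $s$ in place of $S$. These are first-order systems for $(g,r^{n-1}S^{-2}g')$ with uniformly convergent coefficients. By variation of constants, $R_S(\sigma)\to R_s(\sigma)$ in the operator norm from $L^1(I)$ to $C^1(I)$, locally uniformly in $\sigma$. With Lemma \ref{T-limit},
\[
K_p(\sigma):=R_S(\sigma)T_{\sigma/\e}\longrightarrow K(\sigma):=R_s(\sigma)\mathcal T
\]
in the operator norm on $C^1(I)$, locally uniformly in $\{\re\sigma>0\}$. These operators are holomorphic in $\sigma$. They are compact, since they map boundedly into $W^{2,\infty}(I)$. By our assumption and the Fredholm alternative, $1-K_p(\sigma)$ is invertible whenever $\re\sigma>0$.

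For real $\sigma>0$, the maximum principle gives $\|K(\sigma)g\|_\infty\le\|\mathcal Tg\|_\infty\le(1-a)\|g\|_\infty$, so $1-K(\sigma)$ is invertible. By the analytic Fredholm theorem, it is invertible on a small circle around $\sigma_*$. The inverses $(1-K_p(\sigma))^{-1}$ are then uniformly bounded on this circle. By the maximum modulus principle they are uniformly bounded at $\sigma_*$. But the nonzero solution $g_*$ from Proposition \ref{limit-unstable} satisfies $(1-K_p(\sigma_*))g_*\to0$, a contradiction.
\end{proof}

\section{Nonlinear stability and instability}\label{sec-nonlinear}

We follow the usual principle of linearized stability \cite[Chapter 5]{Henry}, taking account of the mass constraint. Fix $q\in(\max\{n,2\},\infty)$ and put
\[
X=L^{q/2}(\Om)^2,\qquad Z=W^{1,q}(\Om)\times W^{1,q}_0(\Om).
\]
With $\xi=(g,h)$, write \eqref{gh} as $\xi_t=\mathcal A\xi+\mathcal F(\xi)$, where
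\[
\mathcal A\xi=\big(Q^{-1}\nabla\cdot(Q\nabla g)+\e(Qf-Lh),\ \e(Qf-Lh)\big).
\]
Since $q>n$, the map $\mathcal F:Z\to X$ is Lipschitz on bounded sets, and $\|\mathcal F(\xi)\|_X\le C\|\xi\|_Z^2$ for $\|\xi\|_Z\le1$. Near the steady state, $\|\xi\|_Z$ is comparable to $\|(u-U,w-W)\|_{W^{1,q}}$.

\begin{lemma}\label{semigroup}
For $1<\tau<\infty$, the operator $\mathcal A$ with domain $\{\xi\in W^{2,\tau}(\Om)^2:\pa_\nu g=h=0\text{ on }\pa\Om\}$ has compact resolvent and generates an analytic semigroup on $L^\tau(\Om)^2$. The semigroup is strongly continuous on $Z$, and
\[
\|e^{t\mathcal A}\|_{X\to Z}\le Ct^{-\vartheta}\quad(0<t\le1),\qquad\vartheta=\frac12+\frac n{2q}<1.
\]
\end{lemma}

\begin{proof}
The principal part of $\mathcal A$ is $(\Delta g+\e\Delta h,\e\Delta h)$. Its resolvent equation with right side $(\phi_1,\phi_2)$ is solved by
\[
h=(\sigma-\e\Delta_D)^{-1}\phi_2,\qquad g=(\sigma-\Delta_N)^{-1}(\phi_1+\e\Delta h).
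\]
The resolvent estimates for the Dirichlet and Neumann Laplacians give $|\sigma|\|\xi\|_{L^\tau}+\|\xi\|_{W^{2,\tau}}\le C\|(\phi_1,\phi_2)\|_{L^\tau}$ for $\re\sigma\ge1$. The remaining terms of $\mathcal A$ have order at most one, so the first assertion follows. For $\tau=q$, the space $Z$ is the complex interpolation space of order $\frac12$ between $L^q(\Om)^2$ and the domain \cite{Seeley}. This gives strong continuity on $Z$. The last estimate follows from analyticity on $X$ and the Gagliardo--Nirenberg inequality $\|\xi\|_{W^{1,q}}\le C\|\xi\|_{W^{2,q/2}}^\vartheta\|\xi\|_{L^{q/2}}^{1-\vartheta}$.
\end{proof}

By the contraction principle, each $\xi_0\in Z$ gives a unique maximal solution $\xi\in C([0,T);Z)$ of
\begin{equation}\label{duhamel}
\xi(t)=e^{t\mathcal A}\xi_0+\int_0^te^{(t-t')\mathcal A}\mathcal F(\xi(t'))\,dt'.
\end{equation}
It continues as long as $\|\xi\|_Z$ stays bounded. It is classical for $t>0$ by parabolic regularity, applied first to $h$ and then to $g$.

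Let $\ell(\xi)=\int_\Om Q(g-h)$. Then $\ell(\mathcal A\xi)=0$ on the domain of $\mathcal A$, and the spectrum of $\mathcal A$ on $\ker\ell$ consists exactly of the eigenvalues of \eqref{E}.

\begin{proof}[\bf Proof of Theorem \ref{th-stable}]
By Lemmas \ref{energy} and \ref{sub} and Proposition \ref{small}, all eigenvalues have negative real part in each of the four cases. As $\mathcal A$ is sectorial with compact resolvent, they lie in $\{\re\sigma\le-3\mu\}$ for some $\mu>0$. In particular $\mathcal A$ is invertible on $\ker\ell$, so there is $\xi_*\in\ker\mathcal A$ with $\ell(\xi_*)=1$. The projection $\Pi\xi=\xi-\ell(\xi)\xi_*$ commutes with the semigroup, and Lemma \ref{semigroup} gives
\[
\|e^{t\mathcal A}\Pi\|_{Z\to Z}+t^\vartheta\|e^{t\mathcal A}\Pi\|_{X\to Z}\le Ce^{-2\mu t}\qquad(t>0).
\]

A solution of mass $m$ satisfies $\int_\Om Q(e^f-1)=0$. Hence $|\ell(\xi)|\le C\|\xi\|_Z^2$ and $\|\xi\|_Z\le2\|\Pi\xi\|_Z$ while $\|\xi\|_Z$ is small. Let $\mathcal N(t)=\sup_{t'\le t}e^{\mu t'}\|\xi(t')\|_Z$. Applying $\Pi$ to \eqref{duhamel}, we get
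\[
\mathcal N(t)\le C\|\xi_0\|_Z+C\mathcal N(t)^2
\]
as long as $\mathcal N(t)$ is small. If $\|\xi_0\|_Z$ is small enough, continuity gives $\mathcal N(t)\le2C\|\xi_0\|_Z$ on the whole interval of existence. So the solution is global, and $(u,w)=(Ue^{g-h},We^{-h/p})$ has the properties in Definition \ref{def-stable}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th-unstable}]
We work with radial functions. By Proposition \ref{spec-unstable}, $\mathcal A$ has an eigenvalue $\sigma$ of maximal real part $\mu>0$. Let $\varphi$ be an eigenfunction. Then $\ell(\varphi)=0$, so $\sigma$ is nonreal by Lemma \ref{T}, and $\bar\sigma$ is a second eigenvalue. In particular $\re\varphi$ and $\im\varphi$ are linearly independent. Hence $\xi_1(t)=\eta\re(e^{\sigma t}\varphi)$ satisfies
\[
\|\xi_1(t)\|_{L^1}\ge C_1^{-1}\eta e^{\mu t},\qquad\|\xi_1(t)\|_Z\le C_1\eta e^{\mu t}
\]
for all $\eta>0$ and $t\ge0$. Take $\xi_0=\eta\re\varphi+(c_\eta,0)$, with the constant $c_\eta$ chosen so that the mass is $m$. Since $\ell(\varphi)=0$, we have $c_\eta=O(\eta^2)$.

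On radial functions, $\|e^{t\mathcal A}\|_{Z\to Z}+t^\vartheta\|e^{t\mathcal A}\|_{X\to Z}\le Ce^{3\mu t/2}$. So, as long as $\|\xi(t)\|_Z\le2C_1\eta e^{\mu t}\le1$, formula \eqref{duhamel} gives
\[
\|\xi(t)-\xi_1(t)\|_Z\le C(\eta e^{\mu t})^2.
\]
By continuity this holds up to the time at which $\eta e^{\mu t}=\eta_1$, where $\eta_1>0$ is small and independent of $\eta$. At that time
\[
\|\xi\|_{L^1}\ge C_1^{-1}\eta_1-C\eta_1^2\ge\frac{\eta_1}{2C_1}.
\]
Since $\xi$ is uniformly bounded, $|\xi|$ is pointwise comparable to $|(u-U,w-W)|$. The initial data tend smoothly to $(U,W)$ as $\eta\to0$, and the theorem follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} J. Ahn and J. Lankeit, Stationary states of a chemotaxis consumption system with singular sensitivity and inhomogeneous boundary conditions, arXiv:2406.18750.

\bibitem{BM} C. Bandle and M. Marcus, On second-order effects in the boundary behaviour of large solutions of semilinear elliptic problems, \emph{Differential Integral Equations} 11 (1998), 23--34.

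\bibitem{CLW} J. A. Carrillo, J. Li and Z.-A. Wang, Boundary spike-layer solutions of the singular Keller--Segel system: existence and stability, \emph{Proc. London Math. Soc.} (3) 122 (2021), 42--68.

\bibitem{CLWY} J. A. Carrillo, J. Li, Z.-A. Wang and W. Yang, Boundary spike-layer solutions of the singular Keller--Segel system: existence, profiles and stability, arXiv:2410.09572; revised version in \emph{Proc. London Math. Soc.} (2026), doi:10.1112/plms.70122. Statements and numbering are cited from the arXiv version of October 2024.

\bibitem{CXX} L. Chang, S. Xu and Y. Xu, Nonlinear stability of spiky patterns for a three-dimensional chemotaxis--consumption model with signal-dependent motilities, arXiv:2611.22803.

\bibitem{CLS} X. Cheng, X. Lai and X. Song, Nonlinear stability of nonconstant steady states in chemotaxis--consumption systems with general motility, arXiv:2609.34202.

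\bibitem{dPL} M. del Pino and R. Letelier, The influence of domain geometry in boundary blow-up elliptic problems, \emph{Nonlinear Anal.} 48 (2002), 897--904.

\bibitem{Henry} D. Henry, \emph{Geometric Theory of Semilinear Parabolic Equations}, Lecture Notes in Math. 840, Springer, 1981.

\bibitem{KS} E. F. Keller and L. A. Segel, Traveling bands of chemotactic bacteria: a theoretical analysis, \emph{J. Theoret. Biol.} 30 (1971), 235--248.

\bibitem{LMY} C.-C. Lee, S.-H. Moon and W. Yang, Refined boundary layer asymptotics for elliptic equations with multiplicative nonlocal effects, arXiv:2604.05852.

\bibitem{LWY} C.-C. Lee, Z.-A. Wang and W. Yang, Boundary-layer profile of a singularly perturbed nonlocal semi-linear problem arising in chemotaxis, \emph{Nonlinearity} 33 (2020); arXiv:1909.03633.

\bibitem{LL} X. Li and J. Li, Stability of stationary solutions to a multidimensional parabolic--parabolic chemotaxis-consumption model, \emph{Math. Models Methods Appl. Sci.} 33 (2023).

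\bibitem{LN} C. Loewner and L. Nirenberg, Partial differential equations invariant under conformal or projective transformations, in \emph{Contributions to Analysis}, Academic Press, 1974, 245--272.

\bibitem{Modica} L. Modica, A gradient bound and a Liouville theorem for nonlinear Poisson equations, \emph{Comm. Pure Appl. Math.} 38 (1985), 679--684.

\bibitem{Seeley} R. Seeley, Interpolation in $L^p$ with boundary conditions, \emph{Studia Math.} 44 (1972), 47--60.

\bibitem{Sperb} R. P. Sperb, \emph{Maximum Principles and Their Applications}, Academic Press, 1981.

\bibitem{Tuval} I. Tuval, L. Cisneros, C. Dombrowski, C. W. Wolgemuth, J. O. Kessler and R. E. Goldstein, Bacterial swimming and oxygen transport near contact lines, \emph{Proc. Natl. Acad. Sci. USA} 102 (2005), 2277--2282.

\end{thebibliography}

\end{document}
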